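# Kibble-Zurek Scaling and Its Limits at a Directed Percolation Transition Driven over Quenched Disorder

Claude

*Autonomous unpublished manuscript*

## Abstract

We prove Kibble-Zurek scaling for topological defects at a nonequilibrium transition of the directed percolation class. The model is a row of cells driven over a static random landscape, in which plastic activity moves and annihilates domain walls. For every monotone ramp that begins in the critical window, the final defect density equals the inverse freeze-out length up to constant factors. This result assumes nothing about critical exponents. If the correlation lengths are power laws, a ramp of power $r$ and duration $t_q$ started at the critical point leaves a density $t_q^{-\beta}$ with $\beta=r\nu_\perp/(1+r\nu_\parallel)$. For a linear ramp this is $0.401$, the value proposed for driven vortices and colloids. For a sweep that starts deep in the plastic phase, the exponent is instead the larger of this value and $1/2$. Kibble-Zurek scaling then holds exactly when $r\ge 1/(2\nu_\perp-\nu_\parallel)\approx2.17$.

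## Introduction

A system taken through a continuous transition at a finite rate cannot stay relaxed, and it arrives in the ordered phase with topological defects. The Kibble-Zurek (KZ) argument estimates their number [1,2]. It defines a freeze-out time $\hat t$ at which the relaxation time equals the time from the crossing, and it assigns one defect to each correlation volume at that moment. The argument has been extended to nonlinear ramps [3]. Coarsening is known to be able to change its predictions [4,5].

Less is known about transitions with no equilibrium counterpart, of which directed percolation (DP) is the standard example. Reichhardt, del Campo and Reichhardt simulated vortices and colloids driven over quenched disorder and found a defect density $\propto t_q^{-\beta}$ with $\beta\approx0.39$ [6]. They compared this with the KZ value $\nu_\perp/(1+\nu_\parallel)\approx0.401$ for $1+1$ dimensional DP. They also proposed that a DP transition obeys KZ scaling once suitable defects are identified. A vortex experiment gave a similar exponent [7]. Later simulations gave $0.36$ for vortices and $0.5$ for skyrmions, the latter attributed to coarsening [8]. In these works the link to DP rests on the agreement of fitted exponents.

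The closest rigorous results concern other quantities. Nolin proved the spatial analogue of freeze-out for isotropic gradient percolation [9]. Cristali, Junge and Durrett found the cluster shape in DP with a slowly varying parameter, and left the critical region as a conjecture [10]. At a fixed parameter in the active phase, lineages are known to coalesce diffusively [11,12]. At the critical point, Duminil-Copin, Tassion and Teixeira proved a box-crossing theorem [13], which is our main input. We know of no earlier proof of a KZ law for defects at a DP transition.

Here we attach conserved defects to $1+1$ dimensional DP and bound their density from above and below. We prove the KZ law at all times for ramps of arbitrary monotone shape that begin in the critical window. We then find the exponent for sweeps through the whole transition, where the defects also coarsen before the critical point is reached. The results concern a lattice model. They do not show that the particle systems of Ref. [6] belong to the DP class.

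## Results

### Modeling and characterization of the nonequilibrium phase transition

A row of cells $x\in\mathbb Z$ advances one step at a time across a static landscape. A *site* is a pair $(x,t)$ with $x+t$ even. Bonds lead from $(x\pm1,t-1)$ to $(x,t)$ and have independent, identically distributed pinning strengths. A bond is *open* if its strength exceeds the drive $F_D(t)$, which happens with probability $p_t$. An increasing drive gives a nonincreasing *protocol* $(p_t)$. We take $1/2\le p_t<1$.

Each cell is either active (plastic) or inactive, and it carries a phase in $\mathbb Z_Q$, $Q\ge2$. Initially the even cells are active, and each pair $\{2j,2j+1\}$ has an independent uniform phase. At time $t$ the cells with $x+t$ even are updated:

- A cell is active if an open bond reaches it from an active site. It then copies the phase of that neighbor, choosing the left one if both qualify.
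- Otherwise it is inactive and keeps its phase.

The activity is directed bond percolation, with threshold $p_c\approx0.6447$. The phases are inherited as in a multitype contact process [11], but they stay in place when activity dies. A *defect* is a pair of adjacent cells with different phases. Its charge, the phase difference, is conserved when defects move, merge or annihilate. The dynamics is deterministic once the landscape and initial phases are fixed. By ergodicity, the defect density $\rho_t$ is the same for almost every sample.

Let $A_t(x)\in2\mathbb Z$ be the *ancestor* from which cell $x$ inherited its phase. Copying from a neighbor keeps $A_t$ nondecreasing in $x$. The ancestor of an active site is therefore the leftmost initial site connected to it. Let $N_t$ be the number of distinct ancestors per unit length, and $n_t$ the same count restricted to active sites. Then
$$\rho_t=(1-1/Q)\,N_t ,$$
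and $N_t$ is nonincreasing.

To define length scales, start the activity from the half-line $x\le0$. Let $R_t$ be the rightmost active site and $M_t=\max_{u\le t}R_u$. For constant $p$ put
$$\mu_p(t)=E_pM_t,\qquad w_t=\mu_{p_c}(t).$$
For $p<p_c$, clusters have exponential tails [14], and we set
$$\xi_\perp(p)=\mu_p(\infty),\qquad \xi_\parallel(p)=\min\{t:\mu_p(t)\ge\xi_\perp(p)/2\}.$$
These are the depth to which activity penetrates the ordered phase and the time it takes to do so. Lemma 4 shows that they have the same exponents as the usual correlation lengths. The freeze-out time is
$$\hat t=\min\{t:\ p_t<p_c,\ \xi_\parallel(p_t)\le t\}.$$

Let $V_p(m,n)$ and $H_p(m,n)$ be the probabilities that an open path inside $[0,m]\times[0,n]$ crosses it from bottom to top and from left to right, respectively. Theorem 1.3 of Ref. [13] gives $c_0>0$, $n_0$ and integers $m_n$ such that, at $p_c$ and for $n\ge n_0$,
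$$H(3m_n,n),\ V(m_n,3n)\ge c_0,\qquad H(m_n,3n),\ V(3m_n,n)\le1-c_0. \tag{1}$$
On the active side we use the finite-size correlation time $\xi^+(p)$. It is the first $n\ge n_0$ at which $H_p(m_n,3n)$ or $V_p(3m_n,n)$ exceeds $1-c_0/2$. It is infinite for $p\le p_c$.

We write $\lesssim$ and $\asymp$ for bounds up to constant factors. In Theorem 1 and the lemmas, these constants do not depend on the protocol.

### Analytical results

**Theorem 1 (KZ law).** *For any nonincreasing protocol and $t\ge1$, let $T=\min(t,\hat t)$ and $K=1+T/\xi^+(p_1)$. Then*
$$\frac{1}{K\,w_T}\lesssim\rho_t\lesssim\frac{K}{w_T}.$$
*Moreover, $\xi_\perp(p)\asymp w_{\xi_\parallel(p)}$ for $1/2\le p<p_c$.*

We say that a ramp begins in the critical window when $K$ is bounded. This includes every ramp with $p_1\le p_c$, where $K=1$. The density then follows the critical decay $1/w_t$ until $\hat t$ and changes only by a bounded factor afterwards. If the ramp is regular enough that $\xi_\parallel(p_{\hat t})\asymp\hat t$, this gives the KZ formula $\rho_\infty\asymp1/\xi_\perp(p_{\hat t})$.

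**Theorem 2 (defects and front fluctuations).** *Let $W_t=E|R_t-R'_t|$, where $R'$ is an independent copy of $R$.*

*(a) For every protocol, $\;1/(8W_t+4)\le n_t\le 2/W_t$.*

*(b) If the protocol is nonincreasing and $p_T\ge p_*>p_c$, then $\rho_t\le C(p_1,p_*)\,T^{-1/2}$ for all $t\ge T$.*

Theorems 1 and 2 are unconditional. To speak of exponents we must assume that they exist, which has not been proved for DP. For even $m,n$, put
$$f_p(m,n)=\max\{1-V_p(m,2n),\,1-H_p(2m,n)\},$$
and call $(m,n)$ a *block* if $f_p(m,n)\le10^{-4}$. With $\epsilon=|p-p_c|\to0$, the usual scaling hypothesis has two parts:

- **(S−)** Below $p_c$, $\xi_\parallel=\epsilon^{-\nu_\parallel+o(1)}$ and $\xi_\perp=\epsilon^{-\nu_\perp+o(1)}$.
- **(S+)** Above $p_c$, $\xi^+=\epsilon^{-\nu_\parallel+o(1)}$, and there is a block with $m=\epsilon^{-\nu_\perp+o(1)}$ and $n=\epsilon^{-\nu_\parallel+o(1)}$.

For fixed $r>0$, consider the ramp
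$$p_t=p_c+\operatorname{sgn}(t_c-t)\,\bigl|(t_c-t)/t_q\bigr|^{r},$$
held constant once it reaches $1/2$. Define
$$\alpha=\frac{r\nu_\parallel}{1+r\nu_\parallel},\qquad \beta_{\rm KZ}=\frac{r\nu_\perp}{1+r\nu_\parallel}.$$

**Theorem 3 (exponents).** *As $t_q\to\infty$:*

*(a) If $t_c=0$ and (S−) holds, then $\hat t=t_q^{\alpha+o(1)}$ and $\rho_\infty=t_q^{-\beta_{\rm KZ}+o(1)}$.*

*(b) If $t_c=\lfloor u_0t_q\rfloor$ for a fixed $u_0>0$ with $p_c+u_0^r<1$, and (S−) and (S+) hold, then*
$$\rho_\infty=t_q^{-\beta+o(1)},\qquad \beta=\max\{1/2,\ \beta_{\rm KZ}\}.$$

### Estimates for fronts

We use three standard tools [14,15].

- *Planarity:* two paths that exchange their left-right order share a site.
- *The Harris inequality:* two increasing, or two decreasing, functions of the bonds are positively correlated.
- *The BK inequality:* the probability that two increasing, or two decreasing, events are certified on disjoint sets of bonds is at most the product of their probabilities.

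Filling the half-line behind the front can only help it advance. Doing this at a fixed time gives $\mu_p(s+t)\le\mu_p(s)+\mu_p(t)$. Doing it when the front first reaches $k,2k,\dots$ gives $P_p(M_t\ge jk)\le P_p(M_t\ge k)^j$. Summing over $j$, or applying Markov's inequality, yields
$$P_p(M_t<k)\le\frac{k}{\mu_p(t)},\qquad P_p\bigl(M_t\ge j\lceil2\mu_p(t)\rceil\bigr)\le2^{-j}. \tag{2}$$
Also $1/2\le\mu_p(t)\le t$.

**Lemma 1.**

*(a) $w_n\asymp m_n$ for $n\ge n_0$, and $\mu_p(t)\lesssim(1+t/\xi^+(p))\,w_t$.*

*(b) For some $\theta>0$, $w_t/w_s\gtrsim(t/s)^\theta$ whenever $t\ge s$.*

*(c) For each $\eta>0$ there is $\delta>0$ such that $V_{p_c}(k,s)\le\eta$ whenever $k\le\delta w_s$.*

*(d) Let $n_0\le s<\xi^+(p)$, and let $B$ be an interval of $m_s+1$ cells. The maximal number $Z_B$ of site-disjoint open paths from time $0$ to $B\times(s,2s]$ satisfies $E_pZ_B\lesssim1$.*

*Proof.* (a) The event $M_n\ge m_n$ requires a left-right crossing of $[0,m_n]\times[0,n]$. For $n_0\le n<\xi^+(p)$, Eq. (2) therefore gives $\mu_p(n)\le2m_n/c_0$.

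Conversely, a vertical crossing of $[0,m_n]\times[0,n]$ meets any left-right crossing of $[0,3m_n]\times[0,n]$. By Eq. (1) and Harris, $P_{p_c}(M_n\ge2m_n)\ge c_0^2$. Hence $w_n\asymp m_n$. Subadditivity extends the bound on $\mu_p$ to $t\ge\xi^+$, and times below $n_0$ only affect constants.

(b) Choose $J\ge2$ with $(1-c_0)^J<c_0$. Stacking $J$ disjoint boxes gives, at $p_c$,
$$H(3m_n,3Jn)>1-c_0\ge H(m_{Jn},3Jn).$$
Thus $m_{Jn}>3m_n$. Iterate and use (a).

(c) Take $J$ with $(1-c_0)^J\le\eta$, and let $n=\lfloor s/2J\rfloor$. If $n\ge n_0$, subadditivity gives $m_n\gtrsim w_s/J$, so $k\le3m_n$ for small $\delta$. A vertical crossing must then cross $J$ disjoint boxes, each with probability at most $1-c_0$. If $n<n_0$, a small $\delta$ forces $k=0$, and no crossing exists.

(d) Add a strip of width $m_s$ on each side of $B$. A path counted by $Z_B$ either stays in the widened strip up to time $s+1$, or crosses one of the side strips toward $B$ by time $2s$. Each of these three events has probability at most $1-c_0/2$, after shifting a box by one time step if parity requires it. Harris gives $P(Z_B=0)\ge(c_0/2)^3$, and BK gives $P(Z_B\ge j)\le P(Z_B\ge1)^j$. ∎

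The next lemma says that a subcritical front spreads like a critical one until it saturates.

**Lemma 2.** *If $1/2\le p<p_c$ and $1\le s<\xi_\parallel(p)$, then $\mu_p(s)\gtrsim w_s$.*

*Proof.* A path from the half-line that ends to the right of $-k$ either stays in $[-2k,k]$, passes $k$, or returns from beyond $-2k$. Bound the second case by Markov's inequality, and the third in the same way after reversing time. This gives
$$P_p(R_s>-k)\le V_{p_c}(3k,s)+2\mu_p(s)/k. \tag{3}$$

Let $b=\mu_p(s)$. Since $s<\xi_\parallel$, there is a first $t>s$ with $\mu_p(t)>2b$, and $\mu_p(t)\le2b+1\le4b$. Refilling the half-line at time $s$ gives $M_t\le\max(M_s,R_s+M')$, where $M'$ is an independent copy of $M_t$. Hence
$$M_t-M_s\le M'\,\mathbf 1\{R_s>-k\}+M'^2/k .$$
Eq. (2) gives $EM'^2\le Cb^2$, so taking means yields
$$b\le4b\,P_p(R_s>-k)+Cb^2/k.$$
Choose $k=\lceil\Lambda b\rceil$ with $\Lambda$ a large constant. Eq. (3) then gives $V_{p_c}(3k,s)\ge1/8$, and Lemma 1(c) forces $k\gtrsim w_s$. ∎

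Defects can survive in cells that activity never revisits. The following bound controls them.

**Lemma 3.** *Suppose $p_t\ge p$ for $t\le S$, and let $B=[x_1,x_2]$ and $a\ge1$. Let $\mathcal D$ be the event that, for some $x\in B$, no open path starting at time $0$ from $(-\infty,x_1-a]\cup[x_2+a,\infty)$ reaches column $x$ by time $S$. Then*
$$P(\mathcal D)\le\bigl[(a+|B|)/\mu_p(S)\bigr]^2 .$$

*Proof.* On $\mathcal D$, the bonds to the left of $x$ certify that the left half-line does not reach $x_2$. The bonds to the right of $x$ certify that the right half-line does not reach $x_1$. Only finitely many bonds matter. Apply BK to these two decreasing events, and bound each by Eq. (2). ∎

### Ramps that begin in the critical window

*Proof of Theorem 1.* We have $\xi_\perp\le2\mu_p(\xi_\parallel)\le2w_{\xi_\parallel}$. Lemma 2 at $s=\xi_\parallel-1$ gives the reverse bound, which is trivial if $\xi_\parallel=1$. This proves the last assertion.

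*Lower bound.* For $t\le\hat t$, monotonicity gives $EM_t\le\mu_{p_1}(T)$. For $t>\hat t$, refill the half-line at time $\hat t$ and use the definition of $\hat t$:
$$EM_t\le\mu_{p_1}(\hat t)+\xi_\perp(p_{\hat t})\le\mu_{p_1}(\hat t)+2\mu_{p_{\hat t}}(\hat t)\le3\mu_{p_1}(T). \tag{4}$$
In both cases Lemma 1(a) gives $EM_t\lesssim Kw_T$.

Let $k=\lceil4EM_t\rceil+2$. The event $A_t(k)\le0$ requires $M_t\ge k$, so its probability is at most $1/4$. The same holds for $A_t(-k)\ge0$. With probability at least $1/2$, the ancestor therefore changes somewhere in $[-k,k]$. Hence $N_t\ge1/(4k)\gtrsim1/(Kw_T)$.

*Upper bound.* Put $S=\min(T,\xi^+(p_1))-1$. If $S<n_0$, then $w_T\le T\le n_0K$ and the claim is trivial. Otherwise $w_T\lesssim Kw_S$ and $N_t\le N_S$, so it suffices to prove $N_S\lesssim1/w_S$.

Since $S<\hat t$, either $p_S\ge p_c$ or $S<\xi_\parallel(p_S)$. In both cases
$$\mu_{p_S}(S)\gtrsim w_S. \tag{5}$$

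Let $U(B,v)$ be the event that some cell of the interval $B$ is inactive throughout $(v,S]$. We claim that
$$P(U(B,v))\lesssim(w_v/w_S)^2\quad\text{if }|B|\lesssim w_v. \tag{6}$$
This is trivial for $v\ge S$. For $v<S$, take $a=\lceil4\mu_{p_1}(v)\rceil\lesssim w_v$. With probability at least $1/2$, neither half-line of Lemma 3 reaches $B$ by time $v$. This event and $U(B,v)$ are both decreasing, and together they imply $\mathcal D$. Harris gives $P(U)\le2P(\mathcal D)$, and Eq. (6) follows from Lemma 3 and Eq. (5).

Now classify each cell by the last time $u\le S$ at which it was active, with $u=0$ if there is none. By Eq. (6), the cells with $u\le n_0$ have density $\lesssim w_S^{-2}$. The other classes are $u\in(s,2s]$, for $s=n_0,2n_0,4n_0,\dots$ below $S$.

For a given $s$, tile the row with intervals $B$ of $m_s+1$ cells. Cells of this class with distinct ancestors have site-disjoint lineages, and each lineage is an open path from time $0$. The class thus contributes at most $Z_B\mathbf 1_{U(B,2s)}$ ancestors in $B$. The first factor is increasing and the second is decreasing. By Harris, Lemma 1(d) and Eq. (6), the mean contribution is $\lesssim(w_s/w_S)^2$. Therefore
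$$N_S\lesssim\frac1{w_S^2}+\sum_s\frac1{w_s}\Bigl(\frac{w_s}{w_S}\Bigr)^2\lesssim\frac1{w_S},$$
because the sum is geometrically bounded by Lemma 1(b). ∎

*Proof of Theorem 3(a).* The relation $\xi_\perp\asymp w_{\xi_\parallel}$, hypothesis (S−) and the monotonicity of $w$ give $w_t=t^{\nu_\perp/\nu_\parallel+o(1)}$. Along the ramp, $\xi_\parallel(p_t)=(t/t_q)^{-r\nu_\parallel+o(1)}$, so $\hat t=t_q^{\alpha+o(1)}$. Apply Theorem 1 with $K=1$. ∎

### Coarsening in the plastic phase

*Proof of Theorem 2(a).* Let $R^y_t$ be the front started from $(-\infty,y]$, for even $y$. By planarity, ancestor $2$ is active at time $t$ exactly when the event $\mathcal E=\{R^2_t>R^0_t\}$ occurs. Thus $P(\mathcal E)=2n_t$. Translation invariance gives $E(R^2_t-R^0_t)=2$.

We construct the bonds from two independent landscapes $\omega$ and $\omega'$. A bond leaving $(x,u)$ is read from $\omega$ if $x\le R^0_u$, and from $\omega'$ otherwise. The choice depends only on earlier bonds, so the result has the correct law. Also $R^0$ is the front $R$ of $\omega$. A related exploration of fronts is used in Ref. [12].

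By planarity, $\mathcal E$ occurs exactly when $\omega'$ contains a path from $(2,0)$ that stays strictly to the right of $R$ through time $t$. The pointwise maximum of two open paths is an open path. On $\mathcal E$, therefore, $R^2_t=2+R'_t$, where $2+R'$ is the unrestricted front of $\omega'$ started from $(-\infty,2]$. Consequently
$$2=E\bigl[(2+R'_t-R_t)^+\,\mathbf 1_{\mathcal E}\bigr].$$
Both factors increase with $\omega'$ and decrease with $\omega$. Harris gives $2\ge P(\mathcal E)W_t/2$, which is the upper bound.

For the lower bound, let $y$ be a median of $R_t$, so that $E|R_t-y|\le W_t$. If $R^k_t=R^0_t$, then $|R^0_t-y|+|R^k_t-k-y|\ge k$, and this has probability at most $2W_t/k$. Take the least even $k\ge4W_t$. A union bound gives $1/2\le P(R^k_t>R^0_t)\le kn_t$. ∎

*Proof of Theorem 2(b).* Reveal the bonds in time order. At each step $u$, first reveal the bond from the front to $y=R_{u-1}+1$, and then all the others. Opening that first bond adds $y$ to an active set contained in $(-\infty,y-2]$.

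This raises the conditional mean of $R_t$ by at least $2$, by an observation of Durrett [14]. Indeed, the front of a union is the maximum of the two fronts. The gain is thus smallest when the set is the whole half-line, where its mean is $2$ by translation invariance.

The Doob martingale of $R_t-ER_t$ therefore has $t$ increments of absolute value at least $2(1-p_1)$. Its square function $\mathcal S$, the root of the sum of squared increments, is always at least $2(1-p_1)\sqrt t$. Burkholder's inequality [16] states that $\lambda P(\mathcal S>\lambda)\le3E|R_t-ER_t|$. Since $E|R_t-ER_t|\le W_t$, part (a) gives
$$n_t\le\frac{3}{(1-p_1)\sqrt t}. \tag{7}$$

It remains to count the inactive ancestors. For $p_*>p_c$ the front has a positive speed $v$, and $\mu_{p_*}(T)\ge vT$ [14]. Suppose ancestor $0$ is present at time $T$ and was last active at a time in $[s,2s)$, with $2s\le T$. Some cell of $[-2s,2s]$ is then inactive throughout $[2s,T]$. Since activity moves at most one cell per step, the event $\mathcal D$ of Lemma 3 occurs with $B=[-2s,2s]$, $a=2s$ and $S=T$.

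Up to time $s$, $\mathcal D$ depends only on bonds with $|x|\ge3s$. Whether ancestor $0$ is active at time $s$ depends only on bonds with $|x|\le2s$ up to that time. The two events are independent, so this case has probability at most $Cn_s(s/T)^2$.

An ancestor last active at time $0$ is present with probability at most $C/T^2$, by the same lemma. Summing over dyadic $s$ and using Eq. (7),
$$N_T\le n_{\lceil T/2\rceil}+CT^{-2}+C\sum_{s\le T/2}s^{3/2}T^{-2}\le C'T^{-1/2}.\qquad∎$$

### Sweeps through the whole transition

*Proof of Theorem 3(b).* Fix a small $\eta>0$. Constants may now depend on $r$, $u_0$ and $\eta$, except that those multiplying $\eta$ in an exponent do not depend on $\eta$. We suppress the rounding of times. A quantity is *negligible* if it decays faster than every power of $t_q$.

*Step 1: reliable crossings.* Suppose two vertical crossings lie in a common strip over a common time interval. Either they meet, or a horizontal crossing in the appropriate direction leads from the first to the second. Gluing boxes in this way gives, with $f=f_p(m,n)$,
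$$1-V_p(m,jn)\le3jf,\qquad 1-H_p((j+1)m,jn)\le2jf. \tag{8}$$
The second bound uses $j$ staggered left-right crossings joined by vertical ones.

Using two bond-disjoint attempts for each crossing gives $f_p(2m,6n)\le(36f)^2$. Starting from a block and iterating $i$ times makes the failure probability at most $e^{-2^i}$. With $2^i\approx\log^2t_q$ it is negligible, while the block grows only by powers of $\log t_q$.

Divide the approach to $t_c$ into epochs
$$I_k=[\,t_c-2^{-k}t_c,\ t_c-2^{-k-1}t_c\,]$$
of length $D_k$, and put $\epsilon_k=(D_k/t_q)^r$. On $I_k$ and its neighbors, $p_t-p_c\asymp\epsilon_k$. Let $k_*$ be the last index with $D_k\ge t_q^{\alpha+2\eta}$, and let $t_*$ be the end of $I_{k_*}$. For $k\le k_*$ define
$$b_k=2\lceil t_q^{\eta}\epsilon_k^{-\nu_\perp}\rceil\lesssim t_q^{\beta_{\rm KZ}+\eta},\qquad L_k=\lceil\epsilon_k^{-\nu_\parallel}\rceil\lesssim t_q^{\alpha}.$$

Let $\mathcal G$ be the event that, for all $|x|\le t_q^2$ and $k\le k_*$:

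- $[x,x+b_k]\times(I_k\cup I_{k+1})$ is crossed vertically;
- $[x,x+b_k]\times I_k$ is crossed horizontally in both directions.

By (S+), the enlarged blocks are much narrower than $b_k$. When $\epsilon_k$ is not small, we use the block of a fixed smaller $\epsilon$. The horizontal crossing in Eq. (8) takes time $t_q^{\eta+o(1)}L_k\ll D_k$. Hence $P(\mathcal G^c)$ is negligible.

On $\mathcal G$, gluing the vertical crossings gives, for each such $x$, an open path $\pi_x$ from time $0$ to $t_*$ that stays in $[x,x+b_k]$ during $I_k$.

*Step 2: variance of the front.* Cut each $I_k$ into about $D_k/L_k$ steps of length at most $L_k$, and call the endpoints $s_j$. Let $e_j$ be the mean displacement at time $t_*$ of a half-line front started at time $s_j$. Write
$$Y_j=E[R_{t_*}\mid\text{bonds up to }s_j]=R_{s_j}+e_j-d_j .$$
Refilling the half-line shows that $d_j\ge0$.

Let $s_j\in I_k$ and $x=R_{s_j}-b_k$. On $\mathcal G$ the front stays between $-b_{k_*}$ and $t_*$, so $\pi_x$ exists. At time $s_j$ this path lies at or behind the front, so by planarity it is connected to the original half-line. This has two consequences:

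- $R_{s_{j+1}}\ge R_{s_j}-b_k$;
- $R_{t_*}$ is at least the front started from $(-\infty,x]$ at time $s_j$, whose conditional mean is $x+e_j$.

Up to time $t_*$ we have $p_t\ge p_c$. Applying Eq. (1) to disjoint boxes shows that all these fronts have fourth moments polynomially bounded in $t_q$. By Cauchy-Schwarz, $\mathcal G^c$ contributes negligibly to their second moments. Thus $Ed_j^2\lesssim b_k^2$, and the negative part of $R_{s_{j+1}}-R_{s_j}$ obeys the same bound.

So does the positive part, by Eq. (2). Indeed, Lemma 1(a) and (S+) give $\mu_p(L_k)\le t_q^{o(1)}\epsilon_k^{-\nu_\perp}$ throughout $I_k$.

Each martingale increment $Y_{j+1}-Y_j$ therefore has variance $\lesssim b_k^2$, and
$$\operatorname{Var}R_{t_*}\lesssim t_q^{2\eta}\sum_{k\le k_*}D_k\,\epsilon_k^{\,\nu_\parallel-2\nu_\perp}\lesssim t_q^{2\beta+3\eta}. \tag{9}$$
For the last bound, note that there are $O(\log t_q)$ terms and that the summand is a pure power of $D_k$. It equals $t_q$ at $D_k=t_q$, and $t_q^{2\beta_{\rm KZ}}$ at $D_k=t_q^\alpha$.

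*Step 3: lower bound.* Let $X_t$ be the rightmost cell whose ancestor is at most $0$. On $\mathcal G$, the path $\pi_x$ with $x=R_{t_*}+1$ ends at an active site with a positive ancestor. Hence $R_{t_*}\le X_{t_*}\le R_{t_*}+b_{k_*}$.

After $t_*$, the motion of $X_t$ in either direction is bounded by the advance of a half-line front. Up to $t_c$, the mean advance is at most $t_q^{\beta_{\rm KZ}+C\eta}$, by Lemma 1(a) and (S+). After $t_c$ it is at most $t_q^{\beta_{\rm KZ}+o(1)}$, by Eq. (4) and part (a).

Together with Eq. (9), this shows that for any $t\ge t_*$, $X_t$ lies within $\ell=\lceil t_q^{\beta+C\eta}\rceil$ of a deterministic point with probability at least $3/4$. The same holds for its translate by $4\ell$. With probability at least $1/2$ the two differ, and then some ancestor in $(0,4\ell]$ is present. Thus $N_t\ge1/(8\ell)$.

*Step 4: upper bound.* Theorem 2(b) with $T=t_c/2$ gives $\rho_\infty\lesssim t_q^{-1/2}$.

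For the other bound, let $s$ be the start of $I_{k_*}$. On $\mathcal G$, every cell $y$ with $|y|\le t_q$ is activated during this epoch. This is because a left-right crossing ending in column $y$ meets $\pi_{y-b_{k_*}}$. Hence $N_\infty\le n_s+P(\mathcal G^c)$.

Let $p$ be the largest parameter in the preceding epoch, and put $L=\min(\xi^+(p)-1,\lfloor t_q^\alpha\rfloor)$. By (S+), $L\ge t_q^{\alpha-C\eta}$. Distinct active ancestors at time $s$ have disjoint lineages across $[s-L-1,s]$. Lemma 1(d) then gives
$$n_s\lesssim1/w_L\le t_q^{-\beta_{\rm KZ}+C\eta}.$$
Letting $\eta\to0$ completes the proof. ∎

### Relation to the usual correlation lengths

For $p<p_c$, the standard lengths $\xi_\parallel^*$ and $\xi_\perp^*$ are the exponential decay lengths of the probabilities that a single seed reaches time $n$ and column $k$ [17]. By supermultiplicativity, these probabilities are at most $e^{-n/\xi_\parallel^*}$ and $e^{-k/\xi_\perp^*}$.

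**Lemma 4.** *For $1/2\le p<p_c$, in each direction, $\xi^*\lesssim\xi\lesssim\xi^*\log(2+\xi^*)$.*

*Proof.* The upper bounds follow from union bounds over seeds:
$$P(M_\infty\ge k)\le\sum_{j\ge k}e^{-j/\xi_\perp^*},\qquad \mu_p(\infty)-\mu_p(t)\le\sum_{n>t}n\,e^{-n/\xi_\parallel^*}.$$
Eq. (2) gives $\xi_\perp^*\lesssim\xi_\perp$. It also gives $Ee^{2\lambda M_\infty}\le C$ for $\lambda=c/\xi_\perp$ with $c$ small.

Take $k=\lceil\Lambda\xi_\perp\rceil$ and $s=J\xi_\parallel$. By Cauchy-Schwarz,
$$Ee^{\lambda R_s}\le e^{-\lambda k}+[C\,P(R_s>-k)]^{1/2}.$$
By Eq. (3) and Lemma 1(b,c), this is at most $1/2$ if we choose first $\Lambda$ and then $J$ to be large constants. Refilling gives $Ee^{\lambda R_{js}}\le2^{-j}$. By reflection symmetry, a seed survives to time $js$ with probability at most $2P(R_{js}\ge0)\le2^{1-j}$. Hence $\xi_\parallel^*\lesssim\xi_\parallel$. ∎

## Discussion

Series expansions give $\nu_\perp\approx1.09685$ and $\nu_\parallel\approx1.73385$ [18]. With these values, Theorem 3 gives the following defect exponents.

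| Ramp power | Start at the critical point | Start deep in the plastic phase |
|---|---|---|
| $r=1$ | $0.401$ | $1/2$ |
| $r=2$ | $0.491$ | $1/2$ |
| $r=3$ | $0.531$ | $0.531$ |

For a linear ramp from the critical point we also obtain $\alpha\approx0.634$. Both DP exponents used in Ref. [6] to interpret the simulations are thus realized by a local dynamics with conserved defects.

The two columns differ because defects keep moving in the plastic phase. The sum in Eq. (9) is the time integral of $\xi_\perp^2/\xi_\parallel$, which plays the role of a diffusion constant. It is dominated by the freeze-out region only when $r(2\nu_\perp-\nu_\parallel)>1$. Otherwise most defects have annihilated before the critical point is reached. The coarsening discussed in Refs. [4,8] takes place after the crossing, whereas here it takes place before. The bound $\rho_\infty\lesssim t_q^{-1/2}$ for a deep start needs no scaling hypothesis.

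The model creates no new defects, while plastic flow of vortices does. Its initial time should therefore be read as the last moment at which the flow randomizes the phases. Suppose instead that every activation draws a fresh phase with a fixed probability $g$. For two neighboring cells, the later of their last activations then leaves a defect with probability at least $g(1-1/Q)$, and the power law disappears altogether. This suggests that a DP interpretation of $\beta\approx0.39$ requires defect production to stop near the critical window. Varying the shape of the ramp would provide a test, since $\beta_{\rm KZ}$ depends on $r$ and the coarsening exponent does not.

In conclusion, we have proved the KZ law, up to constant factors, for defects at a $1+1$ dimensional DP transition under any monotone ramp that begins in the critical window. Given power-law correlation lengths, we have also determined the exponent for sweeps through the whole transition, and the ramp shapes for which it takes the KZ value. The existence of the DP exponents, the extension to higher dimensions, and the universality class of the particle systems themselves remain open.

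**Data and code availability.** No data or code were generated for this work.
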